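# The Degrees-of-Freedom of the K-user Distributed Broadcast Channel with Local Receiver CSI

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $K$ single-antenna Transmitters (TXs) that share the messages of $K$ users. TX $j$ holds only its own estimate of the channel matrix, with error variance of order $P^{-\alpha^{(j)}}$ at Signal-to-Noise Ratio $P$. The known upper bound on the sum Degrees-of-Freedom (DoF) depends only on the best informed TX, and it can exceed the known achievable DoF by a term linear in $K$. We close this gap to first order when the fading is fast and each user knows its own channel. For every $K$ and every configuration, the DoF lies between $A=\sum_j\alpha^{(j)}$ and $A+4\sqrt A+12$. In a large network, the DoF per user is therefore the *average* quality of the estimates. If $m\ge3$ TXs are fully informed and the others are uninformed, the DoF is exactly $m$. The converses hold for all codes. They rest on an entropy inequality for a random projection whose direction is correlated with the projected signal.

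## I. Introduction

### A. Imperfect Channel State Information at the Transmitter

The multiplexing gain of a multi-antenna downlink is governed by the accuracy of the Channel State Information at the Transmitter (CSIT). Suppose that all antennas share one estimate with error variance $P^{-\alpha}$. Zero-Forcing (ZF) then gives $\alpha$ DoF per user [2], and Davoodi and Jafar [3] proved that the optimal sum DoF is $1+(K-1)\alpha$.

### B. Network MIMO with Distributed CSIT

When the antennas belong to different TXs, messages can be shared ahead of time, while channel estimates must be exchanged before they expire. Each TX is then left with its own estimate, of quality $\alpha^{(j)}$. The basic question about this model, introduced by de Kerret and Gesbert [4], is how the $K$ qualities combine. Conventional ZF is limited by their minimum, and the known converse by their maximum.

The answer also depends on the CSI at the Receivers (CSIR). A user can measure its own channel, but the channels of the other users must be communicated to it. We study *local* CSIR, in which each user is given only its own channel. Anything else that it needs has to be sent over the air.

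#### Previous Works

For two users, Active-Passive ZF recovers the DoF of the better estimate [4], [5]. Bazco-Nogueras, de Kerret, Gesbert and Gresset [1] treated $K$ users. They proved the centralized upper bound $1+(K-1)\max_j\alpha^{(j)}$. They attained it when the $m$ best TXs have a common quality of at most $1/(1+K(K-m-1))$, and they left the derivation of tighter distributed bounds open. Like the delayed-CSIT scheme of [6], their schemes give every user the channels of the other users at no cost.

The case of two multi-antenna users was solved in [7]. Rate offsets were studied in [8], for configurations that attain the centralized DoF. Precoders in which better informed TXs correct the others appear in [9], [10]. We know of no published converse for general $K$ that accounts for the less informed TXs.

### C. Main Contributions

Under local CSIR, we obtain the following results.

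- We determine the DoF of every configuration up to a square-root term: it is $\sum_j\alpha^{(j)}$. The converse allows nonlinear codes and non-causal use of the estimates.
- We reduce the gap to a universal constant for several families, including a main TX assisted by identical radio heads.
- We find the exact DoF, for every $K$, when $m\ge3$ TXs are fully informed and the rest are uninformed.
- We show that side information of rate $\rho\log P$, given to all nodes, enters the bound in the same way as an increase of $\sum_j\alpha^{(j)}$ by $\rho$.

We do not determine the DoF when global CSIR is free, as it is in [1].

The aligned-images argument of [3] uses a part of the channel that is unknown to all TXs. No such part exists once a single TX is fully informed. We instead measure how much information the transmitted signal carries about each user's channel.

Several ingredients come from earlier work. The successive conditioning on messages follows [3]. The Fourier estimate adapts Falconer's argument on exceptional projections [11], and is related to the incidence bounds of [12], [13]. Entropies of projections were analyzed scale by scale in [14]. Lemma 4 is an entropic variant of the density-restoring partitions of [15].

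*Notations.* Logarithms are in base 2, and $\bar P=\sqrt P$. We write $\mathrm H$ for entropy, $\mathrm h$ for differential entropy, and $D$ for relative entropy. We set $\mathbf a\cdot\mathbf b=\sum_ja_jb_j$ and $s^+=\max(s,0)$. For an integer $s$, the quantizer $[a]_s=2^s\lfloor2^{-s}a\rfloor$ acts on every real and imaginary part. A variable without time index denotes the whole block. We use the Donsker–Varadhan inequality: for probability measures $\mu,\nu$ and $f\ge0$,
$$\mathbb E_\mu\log f\le D(\mu\|\nu)+\log\mathbb E_\nu f.\tag{1}$$

## II. System Model

### A. Transmission Model

At time $t\in\{1,\dots,n\}$, Receiver (RX) $i$ observes
$$y_i(t)=\mathbf h_i(t)\cdot\mathbf x(t)+z_i(t).$$
Here $\mathbf h_i(t)$ is row $i$ of $\mathbf H(t)\in\mathbb C^{K\times K}$, and the entry $x_j(t)$ is sent by TX $j$. The noise is i.i.d. $\mathcal N_{\mathbb C}(0,1)$ and independent of everything else. The power constraint is $\sum_t\mathbb E\|\mathbf x(t)\|^2\le nP$.

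The messages $W_1,\dots,W_K$ are uniform, mutually independent, and independent of the channels and estimates. Every TX knows all of them. We write $W^i=(W_1,\dots,W_i)$ and $W=W^K$.

### B. Distributed CSIT Model

As in [1], TX $j$ observes
$$\hat{\mathbf H}^{(j)}(t)=\mathbf H(t)+\bar P^{-\alpha^{(j)}}\boldsymbol\Delta^{(j)}(t),\qquad 1\ge\alpha^{(1)}\ge\dots\ge\alpha^{(K)}\ge0.$$
All entries of $\mathbf H$ and of the $\boldsymbol\Delta^{(j)}$ are mutually independent and i.i.d. over time. Their laws do not depend on $P$, and they have bounded densities and finite second moments. This includes Rayleigh fading with Gaussian errors.

The codeword of TX $j$ is an arbitrary function of $W$ and of the entire sequence $\hat{\mathbf H}^{(j)}$.

### C. CSIR Model

RX $i$ decodes $W_i$ from the sequences $y_i$ and $\mathbf h_i$.

We also allow a discrete variable $\Omega$, known to all TXs and RXs, with $\mathrm H(\Omega)\le n\rho\log P$. It may depend in any way on the messages, channels and estimates. For example, it may carry exchanged CSI or quantized precoded signals. The basic model has $\rho=0$.

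### D. Degrees-of-Freedom Analysis

Let $\mathcal C(P)$ be the sum capacity. We denote by $\mathrm{DoF}(\boldsymbol\alpha,\rho)$ the limit of $\mathcal C(P)/\log P$, and we write $\mathrm{DoF}(\boldsymbol\alpha)$ when $\rho=0$. Upper bounds are proved for the limit superior, and lower bounds for the limit inferior.

## III. Main Results

If $\alpha^{(j)}>0$, let $\alpha^{(j)}_-$ be the largest element of $\{0,\alpha^{(1)},\dots,\alpha^{(K)}\}$ that is strictly smaller than $\alpha^{(j)}$. Otherwise let $\alpha^{(j)}_-=0$. Define
$$A=\sum_{j=1}^K\alpha^{(j)},\qquad A_-=\sum_{j=1}^K\alpha^{(j)}_-\le A.$$

### A. Upper Bounds

**Theorem 1.** *For every $K$, $\boldsymbol\alpha$ and $\rho\ge0$,*
$$\mathrm{DoF}(\boldsymbol\alpha,\rho)\le A+\rho+4\sqrt{A_-+\rho}+12.$$

**Theorem 2.** *If $m$ TXs have $\alpha^{(j)}=1$ and the others have $\alpha^{(j)}=0$, then $\mathrm{DoF}(\boldsymbol\alpha)\le\max(m,3)$.*

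Both theorems are proved in Section VI, using the tools of Section V.

### B. Achievability

**Theorem 3.** *For every $K$ and $\boldsymbol\alpha$,*
$$\mathrm{DoF}(\boldsymbol\alpha)\ge1+\sum_{j=2}^K\alpha^{(j)}\ge A.$$

The proof is in Appendix C. The scheme combines two known ideas: successive precoding [9], [10], and quantizing the estimates to make them consistent [8]. It uses only the current estimates.

### C. Consequences

**Corollary 1.** *For every configuration, $A\le\mathrm{DoF}(\boldsymbol\alpha)\le A+4\sqrt A+12$. In particular,*
$$0\le\frac{\mathrm{DoF}(\boldsymbol\alpha)}K-\frac1K\sum_{j=1}^K\alpha^{(j)}\le\frac4{\sqrt K}+\frac{12}K.$$

For instance, let the qualities be evenly spaced in $[0,1]$. The centralized bound is $K$, and conventional ZF on the best subset of TXs gives about $K/4$. The DoF is $K/2+O(\sqrt K)$.

**Corollary 2.** *In the setting of Theorem 2 with $m\ge3$, $\mathrm{DoF}(\boldsymbol\alpha)=m$ for every $K\ge m$.*

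*Remark 1.* The gap in Theorem 1 is bounded whenever $A_-$ is. If all nonzero qualities are equal, then $A_-=0$ and the gap is at most 12. For a main TX with identical radio heads [1, Example 3], we have $\alpha^{(2)}=\dots=\alpha^{(K)}$, so $A_-\le1$ and the gap is at most 16. Improving the estimate of the main TX alone thus gains only a bounded number of DoF, however large $K$ is.

*Remark 2.* With global CSIR, $K-1$ fully informed TXs achieve $K$ DoF [1, Theorem 2]. That scheme requires each user to know an effective gain that depends on the channels of the other users. For $K\ge4$, Corollary 2 gives exactly $K-1$ under local CSIR. The CSIR assumption of that theorem therefore cannot be dropped.

## IV. A Simple Example

We illustrate the converse on one use of a noiseless channel over a finite field $\mathbb F_q$. This section is not used in the proofs.

Let $y_i=\mathbf h_i\cdot\mathbf x$, with independent uniform rows $\mathbf h_i$. Suppose that $m$ TXs know $\mathbf H$ and the others know nothing about it. Suppose also that two independent copies of $\mathbf x$ coincide with probability at most $q^{-2}$.

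For a fixed vector $\mathbf g$, let $Q(\mathbf g)$ be the largest probability of a value of $\mathbf g\cdot\mathbf x$ under the marginal law of $\mathbf x$. Each nontrivial Fourier coefficient of $\mathbf g\cdot\mathbf x$ has mean square at most $q^{-2}$ over a uniform $\mathbf g$. Fourier inversion gives $\mathbb EQ(\mathbf g)\le2/q$.

The true row $\mathbf h_i$ is correlated with $\mathbf x$. Inequality (1) bounds the effect of this correlation:
$$\mathrm H(y_i\mid\mathbf h_i)\ge\log q-1-I(\mathbf x;\mathbf h_i).$$
Since the rows are independent,
$$\sum_iI(\mathbf x;\mathbf h_i)\le I(W,\mathbf x;\mathbf H)\le\mathrm H(\mathbf x\mid W)\le m\log q.$$
The informed TXs can therefore clear only $m$ dimensions in total, however these are shared among the users.

The general case raises two difficulties. The entropy of $\mathbf x$ may be low at some times and power levels, and these locations change as messages are revealed. Moreover, TX $j$ must be charged $\alpha^{(j)}$, although its signal can have entropy $\log P$. We handle the first difficulty by tracking the power level down to which $\mathbf x$ has been revealed. We handle the second by splitting the channel into layers of increasing precision.

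## V. The Rate of a Single User

Fix a real number $p\ge2$ and a code of length $n$ with rates $R_i$ and error probability $P_e$. Put
$$r_i=(1-P_e)\,nR_i,\qquad L=\lceil\log\bar P\rceil.$$
We write $a\lesssim b$ if $a\le b+n\,\epsilon(P)\log P$, where $\epsilon(P)\to0$ as $P\to\infty$. The function $\epsilon$, the constants $c$ and the constants in $O(\cdot)$ depend only on $K,\boldsymbol\alpha,\rho,p$ and the laws in Section II-B.

### A. Profiles and Cells

A *profile* is a random vector $\lambda\in\{0,\dots,L\}^n$. It may depend arbitrarily on the other variables and on additional randomness. Operations and inequalities on profiles are componentwise, and $\langle\lambda\rangle=\mathbb E\sum_t\lambda(t)$.

A profile has entropy at most $n\log(L+1)$. A bounded number of profiles can thus be inserted in, or removed from, any entropy or mutual information without affecting $\lesssim$. We do so without further mention.

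Define the *cell* at profile $\lambda$ and its conditional entropies by
$$C(\lambda)=\Big(\Omega,\ \lambda,\ \big([\mathbf x(t)]_{\lambda(t)}\big)_{t\le n}\Big),\qquad \Psi_i(\lambda)=\mathrm H\big(C(\lambda)\mid W^i\big).$$
A lower profile gives a finer description of $\mathbf x$.

We repeatedly use the following fact. Let $a,a'\in\mathbb C^n$ and $s\in\mathbb Z^n$ be random, with $\mathbb E\sum_t4^{-s(t)}|a(t)-a'(t)|^2=O(n)$. Then
$$\mathrm H([a]_s\mid a',s)=O(n),\qquad \mathrm h(a\mid a',s)\le2\langle s\rangle+O(n).\tag{2}$$
These are the maximum-entropy bounds under a second-moment constraint [16], applied to the integer vector $2^{-s}([a]_s-[a']_s)$ and to $2^{-s}(a-a')$.

### B. Channel Layers

Let $0=\beta_0<\dots<\beta_N=1$ list the set $\{0,\alpha^{(1)},\dots,\alpha^{(K)},1\}$, and let $b_k=\lceil\beta_kL\rceil$. Set $\mathbf D_0=-\mathbf H$ and $\mathbf D_N=0$. Let $\mathbf D_1,\dots,\mathbf D_{N-1}$ have fresh i.i.d. $\mathcal N_{\mathbb C}(0,1)$ entries. Define
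$$\mathbf H^{[k]}=\mathbf H+2^{-b_k}\mathbf D_k,\qquad \mathbf G_k=2^{b_k}\big(\mathbf H^{[k+1]}-\mathbf H^{[k]}\big)=2^{b_k-b_{k+1}}\mathbf D_{k+1}-\mathbf D_k.$$
Thus $\mathbf H^{[0]}=0$, $\mathbf H^{[N]}=\mathbf H$, and $\mathbf G_{<k}$ determines $\mathbf H^{[k]}$. Let $\mathbf g_{i,k}$ be row $i$ of $\mathbf G_k$. The families $(\mathbf g_{i,k})_{k<N}$ are independent across users.

Let $\gamma$ be the standard complex Gaussian law on $(\mathbb C^K)^n$. The map from $(\mathbf D_k)_{k<N}$ to $(\mathbf G_k)_{k<N}$ is triangular with diagonal $-1$, so it preserves differential entropy. The densities and second moments are bounded. The chain rule for relative entropy therefore gives
$$\mathbb E\,D\big(P_{\mathbf g_{i,k}\mid\mathbf g_{i,<k}}\,\big\|\,\gamma\big)=O(n).\tag{3}$$

For a random integer vector $s\le L$, define the *leakage*
$$I_{i,k}(s)=I\big(W,C(s^+);\ \mathbf g_{i,k}\mid\mathbf g_{i,<k}\big).$$
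If $s'\le s$, then $I_{i,k}(s)\lesssim I_{i,k}(s')$.

### C. A Projection Inequality

**Lemma 1.** *Fix $\theta\in\{0,\dots,L\}^n$. Let $\zeta(t)=(\boldsymbol\xi(t),o(t))\in\mathbb C^K\times\mathbb C$, $t\le n$, be finitely valued, with all real and imaginary parts in $[0,1)$. Let $\mathbf g\in(\mathbb C^K)^n$ have any joint law with $\zeta$. Put*
$$\eta(t)=\mathbf g(t)\cdot\boldsymbol\xi(t)+o(t)+2^{-\theta(t)}z(t),$$
*where the $z(t)$ are i.i.d., independent of $(\zeta,\mathbf g)$, and have the finite-variance density fixed in Appendix A. Then there is an integer vector $U$, a function of $\zeta$ with $0\le U\le\theta$, such that*
$$\mathrm h(\eta\mid\mathbf g)\ge\frac1p\,\mathrm H\big(U,[\zeta]_{-U}\big)-2\langle U\rangle-I(\zeta;\mathbf g)-\frac1pD(P_{\mathbf g}\|\gamma)-cn\log(L+2).$$
*The constant $c$ depends only on $K$ and $p$.*

The proof is in Appendix A. The coefficient of $I(\zeta;\mathbf g)$ is exactly one, which is what makes the leading term of Theorem 1 sharp.

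### D. Removing One Layer

Fix a user $i$, and write $\mathbf g_k=\mathbf g_{i,k}$ and $v_k(t)=\mathbf h_i^{[k]}(t)\cdot\mathbf x(t)$. Then $v_0=0$, the sequence $v_N$ is the noiseless received signal, and
$$v_{k+1}(t)=v_k(t)+2^{-b_k}\mathbf g_k(t)\cdot\mathbf x(t).\tag{4}$$

Fix also a profile $\sigma$, called the *floor*. For a profile $\lambda\ge\sigma$, call time $t$ *live* if $\lambda(t)>\sigma(t)$. Let $\lambda^*$ equal $\lambda$ at live times and $0$ elsewhere. Define
$$S_k(\lambda)=\Big(C(\lambda),\ \sigma,\ \big([v_k(t)]_{(\lambda(t)-b_k)^+}\big)_{t\text{ live}}\Big),$$
$$\Phi_k(\lambda)=\mathrm H\big(S_k(\lambda)\mid\mathbf g_{<k},W^i\big),\qquad \Gamma_k(\lambda)=\Phi_k(\lambda)-2\big\langle\min(\lambda^*,b_k)\big\rangle+2p\langle\lambda^*\rangle.$$

**Lemma 2.** *For $0\le k<N$ and every profile $\lambda\ge\sigma$, there is a profile $\lambda'$ with $\sigma\le\lambda'\le\lambda$ such that*
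$$\Gamma_{k+1}(\lambda)\gtrsim\Gamma_k(\lambda')-I_{i,k}(\lambda-b_{k+1})-\frac1pI_{i,k}(\lambda-b_k).$$

*Proof.* Write $S_k=S_k(\lambda)$, $S_{k+1}=S_{k+1}(\lambda)$ and $B=(S_k,\mathbf g_{<k},W^i)$.

*Step 1: isolating the layer.* By (4), the pair $(S_{k+1},\mathbf g_k)$ determines $v_k(t)$ at each live time up to an error of at most $c\,2^{(\lambda(t)-b_k)^+}(1+\|\mathbf g_k(t)\|)$. By (2), $\mathrm H(S_k\mid S_{k+1},\mathbf g_k)=O(n)$. Hence
$$\Phi_{k+1}(\lambda)\gtrsim\Phi_k(\lambda)-I(S_k;\mathbf g_k\mid\mathbf g_{<k},W^i)+\mathrm H(S_{k+1}\mid B,\mathbf g_k).\tag{5}$$

Call $t$ *active* if it is live and $\lambda(t)>b_k$. At an active time, omitting $t$, put
$$\theta=\min(\lambda,b_{k+1})-b_k,$$
$$\boldsymbol\xi=\big[2^{-\lambda}(\mathbf x-[\mathbf x]_\lambda)\big]_{-\theta},\qquad o=\big[2^{b_k-\lambda}(v_k-[v_k]_{\lambda-b_k})\big]_{-\theta}.$$
At all other times put $\theta=0$ and $(\boldsymbol\xi,o)=0$. Let $\zeta=(\boldsymbol\xi,o)$, and form $\eta$ as in Lemma 1 with $\mathbf g=\mathbf g_k$ and fresh noise $z$.

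At an active time, $S_{k+1}$ contains $v_{k+1}$ quantized at level $\lambda-b_k-\theta$. By (4), the quantity
$$2^{b_k-\lambda}\Big([v_{k+1}]_{\lambda-b_k-\theta}-[v_k]_{\lambda-b_k}-2^{-b_k}\mathbf g_k\cdot[\mathbf x]_\lambda\Big)$$
differs from $\eta$ by at most $c\,2^{-\theta}(1+\|\mathbf g_k\|+|z|)$. At the other times $\eta=z$. Thus (2) gives $\mathrm h(\eta\mid S_{k+1},B,\mathbf g_k)\le-2\langle\theta\rangle+O(n)$, and
$$\mathrm H(S_{k+1}\mid B,\mathbf g_k)\ge I(S_{k+1};\eta\mid B,\mathbf g_k)\gtrsim\mathrm h(\eta\mid B,\mathbf g_k)+2\langle\theta\rangle.\tag{6}$$

*Step 2: applying Lemma 1.* The vector $\theta$ is a function of $B$. Apply Lemma 1 conditionally on each value of $B$, and average. By (3),
$$\mathbb E\,D(P_{\mathbf g_k\mid B}\|\gamma)=I(S_k,W^i;\mathbf g_k\mid\mathbf g_{<k})+O(n).$$
The term $I(\zeta;\mathbf g_k\mid B)$ combines with the mutual information in (5) by the chain rule. With (6), we obtain
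$$\begin{aligned}\Phi_{k+1}(\lambda)\gtrsim{}&\Phi_k(\lambda)+\frac1p\mathrm H\big(U,[\zeta]_{-U}\mid B\big)+2\langle\theta-U\rangle\\&-I(S_k,\zeta;\mathbf g_k\mid\mathbf g_{<k},W^i)-\frac1pI(S_k,W^i;\mathbf g_k\mid\mathbf g_{<k}).\end{aligned}\tag{7}$$

Apart from $\Omega$ and profiles, $S_k$ consists of quantizations of $\mathbf x$ and $v_k$ at levels at least $(\lambda-b_k)^+$. The vector $\mathbf h_i^{[k]}$ is a function of $\mathbf g_{<k}$ and has bounded second moments. By (2), the cell $C((\lambda-b_k)^+)$ and $\mathbf g_{<k}$ therefore determine $S_k$ up to negligible entropy. In the same way, $C((\lambda-b_{k+1})^+)$ and $\mathbf g_{<k}$ determine $(S_k,\zeta)$ up to negligible entropy. The two mutual informations in (7) are thus $\lesssim I_{i,k}(\lambda-b_{k+1})$ and $\lesssim I_{i,k}(\lambda-b_k)$, respectively.

*Step 3: lowering the profile.* Let $\tilde\lambda=\max(\lambda-U,\sigma)$. The variable $S_k(\tilde\lambda)$ is a function of $(S_k,U,[\zeta]_{-U})$, so
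$$\mathrm H\big(U,[\zeta]_{-U}\mid B\big)\ge\Phi_k(\tilde\lambda)-\Phi_k(\lambda).$$
Toss one independent coin. Set $u=U$ with probability $1/p$, and $u=0$ otherwise. Let $\lambda'=\max(\lambda-u,\sigma)$. Then $\langle U\rangle=p\langle u\rangle$ and
$$\Phi_k(\lambda')\le1+\Big(1-\frac1p\Big)\Phi_k(\lambda)+\frac1p\Phi_k(\tilde\lambda).$$
The right-hand side of the first line of (7) is therefore $\gtrsim\Phi_k(\lambda')+2\langle\theta-pu\rangle$. It remains to check that, at every time,
$$\theta-pu\ \ge\ \min(\lambda^*,b_{k+1})-\min(\lambda'^*,b_k)-p(\lambda^*-\lambda'^*).$$
There are three cases.

- If the time is not active, both sides are zero.
- If it is active and stays live, then $\lambda'^*=\lambda-u\ge b_k$, and equality holds.
- If it is active and ceases to be live, the right-hand side is $\theta+b_k-p\lambda$. This is at most $\theta-p(\lambda-b_k)\le\theta-pu$. ∎

### E. Removing All Layers

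**Proposition 1.** *For every user $i$ and all profiles $\sigma\le\Lambda$, there is a profile $\lambda$ with $\sigma\le\lambda\le\Lambda$ such that*
$$r_i\lesssim\Psi_{i-1}(\Lambda)+2p\langle\Lambda\rangle-\Psi_i(\lambda)-2p\langle\lambda^*\rangle+J_i(\sigma),\tag{8}$$
*where*
$$J_i(\sigma)=\sum_{k=0}^{N-1}\Big(I_{i,k}(\sigma-b_{k+1})+\frac1pI_{i,k}(\sigma-b_k)\Big).$$
*If $N=1$, then $J_i(\sigma)$ can be replaced by $J_i(\Lambda)$.*

*Proof.* Let $\mathbf g=\mathbf g_{<N}$, which determines $\mathbf h_i$, and let $\bar v=[v_N]_0$. Fano's inequality gives $r_i\le I(W_i;y_i,\Omega\mid\mathbf g,W^{i-1})+1$. Moreover,
$$I(W_i;y_i\mid\bar v,\Omega,\mathbf g,W^{i-1})\le\mathrm h(y_i-\bar v)-\mathrm h(z_i)=O(n).$$
Therefore
$$r_i\lesssim\mathrm H\big(C(\Lambda),\bar v\mid\mathbf g,W^{i-1}\big)-\mathrm H\big(C(\Lambda),\bar v\mid\mathbf g,W^i\big).$$

By (2), $C(\Lambda)$ and $\mathbf g$ determine $[v_N]_\Lambda$ up to $O(n)$ bits. Refining it to $\bar v$ takes $2\Lambda(t)$ bits at time $t$. The first entropy is thus $\lesssim\Psi_{i-1}(\Lambda)+2\langle\Lambda\rangle$.

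Since $b_N=L$, the second entropy is $\gtrsim\Phi_N(\Lambda)$, and $\Phi_N(\Lambda)\ge\Gamma_N(\Lambda)-2(p-1)\langle\Lambda\rangle$. Hence
$$r_i\lesssim\Psi_{i-1}(\Lambda)+2p\langle\Lambda\rangle-\Gamma_N(\Lambda).$$

Apply Lemma 2 for $k=N-1,\dots,0$, starting from $\Lambda$, and let $\lambda$ be the final profile. Then $\Gamma_0(\lambda)\ge\Psi_i(\lambda)+2p\langle\lambda^*\rangle$. Every profile encountered is at least $\sigma$, so the leakage terms sum to $\lesssim J_i(\sigma)$. If $N=1$, the lemma is applied only at $\Lambda$. ∎

## VI. Proof of Theorems 1 and 2

### A. Total Leakage

Under local CSIR, the leakage in (8) concerns only row $i$ of the channel. The rows are independent, so all users draw on a single budget.

**Lemma 3.** *For every profile $\sigma$,*
$$\sum_{i=1}^KJ_i(\sigma)\lesssim\Big(1+\frac1p\Big)\Psi_K(\sigma)+2\sum_{j=1}^K\big\langle\min(\sigma,\alpha^{(j)}L)\big\rangle+\frac{2nLA_-}p.$$

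*Proof.* Let $E_k$ collect the estimates $\hat{\mathbf H}^{(j)}$ with $\alpha^{(j)}\le\beta_k$. For these $j$ we have $2^{-b_k}\le\bar P^{-\alpha^{(j)}}$, so the entries of $\bar P^{\alpha^{(j)}}(\hat{\mathbf H}^{(j)}-\mathbf H^{[k]})$ have bounded second moments. Consequently
$$\begin{aligned}I(W,E_k;\mathbf G_k\mid\mathbf G_{<k})&\le\mathrm h(E_k\mid\mathbf G_{<k})-\mathrm h(E_k\mid\mathbf G_{<N})\\&\le\sum_{j:\,\alpha^{(j)}\le\beta_k}\Big(\mathrm h\big(\hat{\mathbf H}^{(j)}-\mathbf H^{[k]}\big)-\mathrm h\big(\bar P^{-\alpha^{(j)}}\boldsymbol\Delta^{(j)}\big)\Big)=O(n).\end{aligned}\tag{9}$$

Fix $e\in\{0,1\}$. Put $a_j=\lceil\alpha^{(j)}L\rceil$ if $e=1$, and $a_j=\lceil\alpha^{(j)}_-L\rceil$ if $e=0$. Let
$$\Theta=\Big(C(\sigma),\ \big([x_j]_{(\sigma-a_j)^+}\big)_{j\le K}\Big).$$
For each $k$, the cell $C((\sigma-b_{k+e})^+)$ is a function of $(W,E_k,\Theta)$. Indeed, if $\alpha^{(j)}\le\beta_k$, then $x_j$ is a function of $(W,\Omega,E_k)$. Otherwise $a_j\ge b_{k+e}$.

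Since the rows are independent, the chain rule gives
$$\sum_iI(Z;\mathbf g_{i,k}\mid\mathbf g_{i,<k})\le I(Z;\mathbf G_k\mid\mathbf G_{<k})$$
for any $Z$. Taking $Z=(W,E_k,\Theta)$ and using (9), we get
$$\sum_{i,k}I_{i,k}(\sigma-b_{k+e})\lesssim\sum_kI(\Theta;\mathbf G_k\mid W,E_k,\mathbf G_{<k})\le\mathrm H(\Theta\mid W).$$
The last step is the chain rule along $E_0,\mathbf G_0,E_1,\mathbf G_1,\dots$, in which $E_k$ contains $E_{k-1}$. Finally,
$$\mathrm H(\Theta\mid W)\le\Psi_K(\sigma)+2\sum_j\langle\min(\sigma,a_j)\rangle.$$
Adding the case $e=1$ to $1/p$ times the case $e=0$ proves the lemma. ∎

### B. Choice of the Floor

Lemma 3 requires the cell at the floor to have small entropy. Proposition 1, however, loses every time at which the floor is reached. The next lemma, proved in Appendix B, provides a floor for which that loss is compensated.

**Lemma 4.** *For every profile $\Lambda$ there is a profile $\sigma\le\Lambda$ such that*
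$$\mathrm H\big(C(\sigma)\mid W,C(\Lambda)\big)\lesssim4pnL\tag{10}$$
*and, for every profile $\lambda\ge\sigma$,*
$$\mathrm H\big(C(\lambda)\mid W,C(\Lambda)\big)\gtrsim4p\langle\lambda-\lambda^*\rangle.\tag{11}$$

### C. Proof of Theorem 1

Let $\Lambda_0\equiv L$. For $i=1,\dots,K$, choose $\Lambda_i$ to minimize
$$\Psi_i(\lambda)+4p\langle\lambda\rangle$$
to within one bit over all profiles $\lambda\le\Lambda_{i-1}$. Put $F_i=\Psi_i(\Lambda_i)+4p\langle\Lambda_i\rangle$ for $0\le i\le K$.

Since $\Lambda_{i-1}$ is an admissible choice, $F_i\le F_{i-1}+1$. The power constraint and (2) give
$$F_0\lesssim2nL(\rho+2p).\tag{12}$$

Let $\sigma$ be the floor given by Lemma 4 for $\Lambda_K$. Apply Proposition 1 to user $i$ with $\Lambda=\Lambda_{i-1}$, and let $\lambda$ be the resulting profile. We bound $\Psi_i(\lambda)$ in two ways. The choice of $\Lambda_i$ gives
$$\Psi_i(\lambda)\gtrsim F_i-4p\langle\lambda\rangle.$$
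Both $\lambda$ and $\Lambda_K$ are at most $\Lambda_{i-1}$. Hence (11) and the choice of $\Lambda_i$ also give
$$\begin{aligned}\Psi_i(\lambda)&\gtrsim\Psi_i(\Lambda_{i-1})+\mathrm H\big(C(\lambda)\mid W,C(\Lambda_K)\big)\\&\gtrsim F_i-4p\langle\Lambda_{i-1}\rangle+4p\langle\lambda-\lambda^*\rangle.\end{aligned}$$
Averaging the two bounds yields $\Psi_i(\lambda)+2p\langle\lambda^*\rangle\gtrsim F_i-2p\langle\Lambda_{i-1}\rangle$. Substituting in (8), we obtain
$$r_i\lesssim F_{i-1}-F_i+J_i(\sigma).$$

By (10), $\Psi_K(\sigma)\lesssim F_K+4pnL$. We sum over the users and use Lemma 3, then $F_K\lesssim F_0$ and (12):
$$\begin{aligned}\sum_ir_i&\lesssim F_0-F_K+\Big(1+\frac1p\Big)(F_K+4pnL)+2nL\Big(A+\frac{A_-}p\Big)\\&\lesssim2nL\Big(A+\rho+4p+4+\frac{A_-+\rho}p\Big).\end{aligned}$$
Divide by $n\log P$, let $P_e\to0$, and then let $P\to\infty$. The choice $p=\max\big(2,\tfrac12\sqrt{A_-+\rho}\big)$ gives the theorem. ∎

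### D. Proof of Theorem 2

Here $N=1$ and $A_-=\rho=0$. Take $p=2$ and the floor $\sigma\equiv0$, so that $\lambda^*=\lambda$. Define $\Lambda_i$ and $F_i$ as above, but with the objective $\Psi_i(\lambda)+4\langle\lambda\rangle$. The last statement of Proposition 1 gives
$$r_i\lesssim F_{i-1}-F_i+J_i(\Lambda_{i-1})\lesssim F_{i-1}-F_i+J_i(\Lambda_K).$$

Write $\psi=\Psi_K(\Lambda_K)$ and $s=\langle\Lambda_K\rangle\in[0,nL]$. Then $\psi+4s=F_K\lesssim F_0\lesssim4nL$. Applying Lemma 3 to $\Lambda_K$, we get
$$\sum_ir_i\lesssim4nL-(\psi+4s)+\tfrac32\psi+2ms\lesssim6(nL-s)+2ms\le2nL\max(m,3).$$
The theorem follows by taking limits as before. ∎

## VII. Conclusion

Under fast fading with local CSIR, each TX contributes to first order as many DoF as its CSIT scaling coefficient. Successive ZF attains this value. Nonlinear coding, retransmission of interference and non-causal use of the estimates can add at most a square-root term. The centralized bound can therefore overstate the DoF by a factor of order $K$.

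We do not know whether the square-root term can be replaced by a constant for all configurations. The proof also uses both the independence of the fading over time and the locality of the CSIR. Long coherence times, and the free global CSIR of [1], are not covered by it.

## Appendix A: Proof of Lemma 1

We use the characters $a\mapsto e^{2\pi\mathrm i\,\mathrm{Re}(\omega a)}$ of $\mathbb C$. Let $\psi\ne0$ have a smooth Fourier transform supported in $|\omega|\le1/2$. Take the density of $z(t)$ proportional to $|\psi|^2$. It is a Schwartz function, and its Fourier transform vanishes for $|\omega|>1$.

### 1) Choice of U

For an integer vector $0\le u\le\theta$, write $|u|=\sum_tu(t)$. Call the level sets of $\zeta\mapsto[\zeta]_{-u}$ the *$u$-cubes*, and let $\pi_u(\zeta)$ be the probability of the $u$-cube containing $\zeta$. Define
$$M(\zeta)=\max_{0\le u\le\theta}4^{|u|}\pi_u(\zeta)^{1/p},$$
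and let $U(\zeta)$ be the first maximizer in a fixed order. Since $\pi_0=1$, we have $1\le M\le4^{nL}$.

The probabilities of all cubes, over all $u$, sum to at most $(L+1)^n$. Gibbs' inequality gives $\mathrm H(U,[\zeta]_{-U})\le-\mathbb E\log\pi_U(\zeta)+n\log(L+1)$. Hence
$$-\mathbb E\log M\ge\frac1p\mathrm H\big(U,[\zeta]_{-U}\big)-2\langle U\rangle-n\log(L+1).\tag{13}$$

### 2) A bound on the weighted density

Let $\phi$ be the density of $(2^{-\theta(t)}z(t))_t$, and let $\mu$ be the marginal law of $\zeta$. Define
$$q_{\mathbf g}(a)=\int\frac{\phi(a-\mathbf g\cdot\boldsymbol\xi-o)}{M(\zeta)}\,d\mu(\zeta),\qquad Q(\mathbf g)=\sup_{a\in\mathbb C^n}q_{\mathbf g}(a).$$
We claim that
$$\|Q\|_{L^p(\gamma)}\le(2nL+1)(L+1)^nc^n.\tag{14}$$

For $0\le r\le2nL$, let $\mu_r$ be the restriction of $\mu$ to $\{2^r\le M<2^{r+1}\}$. Set
$$\hat\mu_r(\omega,\mathbf g)=\int\exp\Big(2\pi\mathrm i\sum_t\mathrm{Re}\big(\omega(t)(\mathbf g(t)\cdot\boldsymbol\xi(t)+o(t))\big)\Big)\,d\mu_r(\zeta).$$

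Let $\chi$ be smooth, radial and non-increasing, equal to $1$ for $|\omega|\le1$ and to $0$ for $|\omega|\ge2$. The function $w(\omega)=\chi(\omega)-\chi(2\omega)$ is nonnegative and supported in $1/2\le|\omega|\le2$. Put $w_0=\chi$ and $w_s(\omega)=w(2^{-s}\omega)$ for $s\ge1$, so that $\sum_{s=0}^{s'}w_s(\omega)=\chi(2^{-s'}\omega)$. For a vector $u$, let $w_u(\omega)=\prod_tw_{u(t)}(\omega(t))$.

We have $|\hat\phi|\le\sum_{0\le u\le\theta}w_u$. Fourier inversion gives
$$Q\le\sum_{r,u}Q_{r,u},\qquad Q_{r,u}(\mathbf g)=2^{-r}\int|\hat\mu_r(\omega,\mathbf g)|\,w_u(\omega)\,d\omega.$$

Fix $r$ and $u$, and put $\tau=2^{-r}4^{|u|}$. Since $|\hat\mu_r|\le1$ and $\int w_u\le c^n4^{|u|}$,
$$Q_{r,u}\le c^n\tau.\tag{15}$$
By the definition of $M$, every $u$-cube has $\mu_r$-mass at most $(2/\tau)^p$.

We next bound the second moment. Expanding the square and integrating over the Gaussian $\mathbf g$ gives
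$$\int\mathbb E_\gamma|\hat\mu_r|^2\,w_u\,d\omega=\iint\prod_t\kappa_{u(t)}\big(\zeta(t)-\zeta'(t)\big)\,d\mu_r(\zeta)\,d\mu_r(\zeta'),\tag{16}$$
where
$$\kappa_s(\boldsymbol\xi,o)=\int_{\mathbb C}w_s(\omega)\,e^{2\pi\mathrm i\,\mathrm{Re}(\omega o)}\,e^{-\pi^2|\omega|^2\|\boldsymbol\xi\|^2}\,d\omega.$$
For every difference $\delta=\zeta(t)-\zeta'(t)$,
$$|\kappa_s(\delta)|\le c\,4^s\,(1+2^s\|\delta\|)^{-2K-3}.\tag{17}$$
For $s=0$, this holds because $\delta$ is bounded. For $s\ge1$, rescale $\omega$ by $2^s$. The support of $w$ avoids the origin, so every $\omega$-derivative of $w(\omega)e^{-\pi^2|\omega|^2\|\boldsymbol\xi\|^2}$ decays faster than any power of $\|\boldsymbol\xi\|$. Repeated integration by parts gives the decay in $o$, and (17) follows.

Now fix $\zeta$ in (16) and split the integral over $\zeta'$ into $u$-cubes. The function $(1+\|\cdot\|)^{-2K-3}$ is summable over $\mathbb Z^{2K+2}$. By (17) and the bound on the mass of a cube, (16) is at most $c^n4^{|u|}\tau^{-p}$. The Cauchy–Schwarz inequality then yields
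$$\mathbb E_\gamma Q_{r,u}^2\le4^{-r}\Big(\int w_u\Big)\,c^n4^{|u|}\tau^{-p}\le c^n\tau^{2-p}.$$
Together with (15), this gives $\mathbb E_\gamma Q_{r,u}^p\le c^n$, after enlarging $c$. Minkowski's inequality proves (14).

### 3) Change of measure

Let $f(\cdot\mid\mathbf g)$ be the true conditional density of $\eta$. For fixed $\mathbf g$, apply (1) to the laws $P_{\zeta\mid\mathbf g}\times P_z$ and $\mu\times P_z$:
$$\begin{aligned}\mathbb E\Big[\log\frac{f(\eta\mid\mathbf g)}{M(\zeta)}\ \Big|\ \mathbf g\Big]&\le D(P_{\zeta\mid\mathbf g}\|\mu)+\log\int f(a\mid\mathbf g)\,q_{\mathbf g}(a)\,da\\&\le D(P_{\zeta\mid\mathbf g}\|\mu)+\log Q(\mathbf g).\end{aligned}$$
A second use of (1), with the function $Q^p$, gives $\mathbb E\log Q\le\frac1pD(P_{\mathbf g}\|\gamma)+\log\|Q\|_{L^p(\gamma)}$. Averaging over $\mathbf g$, we obtain
$$\mathrm h(\eta\mid\mathbf g)\ge-\mathbb E\log M-I(\zeta;\mathbf g)-\frac1pD(P_{\mathbf g}\|\gamma)-\log\|Q\|_{L^p(\gamma)}.$$
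The lemma follows from (13) and (14). ∎

## Appendix B: Proof of Lemma 4

Let $\ell=\lceil\sqrt L\rceil$ and $\kappa=4pL+2K\ell$. Terms of order $n\ell$ are negligible. For $0\le r\le\ell$, put $s_r(t)=\min(r\ell,\Lambda(t))$, so that $s_0=0$ and $s_\ell=\Lambda$. For a random set of times $T$, let
$$Z_r(T)=\Big(T,\ \big([\mathbf x(t)]_{s_r(t)}\big)_{t\in T}\Big).$$

*Construction.* Start from $B_0=(W,C(\Lambda))$. For $r=0,\dots,\ell-1$, choose $T_r$ to minimize
$$\mathrm H\big(Z_r(T)\mid B_r\big)-\kappa\,\mathbb E|T|$$
to within one bit over all random sets disjoint from $T_0,\dots,T_{r-1}$. Then set $B_{r+1}=(B_r,Z_r(T_r))$. Let $T_\ell$ contain the remaining times, and define $\sigma=s_r$ on $T_r$.

*Proof of (10).* Comparison with the empty set gives $\mathrm H(Z_r(T_r)\mid B_r)\le\kappa\mathbb E|T_r|+1$. The variable $B_\ell$ determines $C(\sigma)$. Hence $\mathrm H(C(\sigma)\mid B_0)\le\kappa n+\ell$.

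*Proof of (11).* Let $T=\{t:\lambda(t)=\sigma(t)>0\}$ and $T'_r=T\cap T_r$. The set $T'_0$ is empty. For $r\ge1$, compare $T_{r-1}$ with the competitor $T_{r-1}\cup T'_r$. This gives
$$\mathrm H\big(Z_{r-1}(T'_r)\mid B_r\big)\ge\kappa\,\mathbb E|T'_r|-1.$$
Passing from level $s_{r-1}$ to level $s_r$ removes at most $2K\ell$ bits per time, so
$$\mathrm H\big(Z_r(T'_r)\mid B_r\big)\ge4pL\,\mathbb E|T'_r|-1.$$

The variables $Z_{r'}(T'_{r'})$ with $r'<r$ are functions of $(B_r,T)$, and $\mathrm H(T)\le n$. The chain rule yields
$$\mathrm H\big((Z_r(T'_r))_{r=1}^\ell\mid B_0\big)\ge4pL\,\mathbb E|T|-\ell(n+1).$$
All these variables are functions of $C(\lambda)$, $\sigma$ and the partition $(T_r)_r$. The last two have negligible entropy. Since $\langle\lambda-\lambda^*\rangle\le L\,\mathbb E|T|$, inequality (11) follows. ∎

## Appendix C: Proof of Theorem 3

Let $m$ be the number of TXs with $\alpha^{(j)}>0$. If $m=0$, a single link achieves one DoF. Otherwise we use only the first $m$ TXs and users, and $\mathbf H$ denotes their $m\times m$ channel in one time slot.

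### 1) Consistent estimates

Fix $0<\epsilon<\alpha^{(m)}$. Let $q_j=\lfloor(\alpha^{(j)}-\epsilon)\log\bar P\rfloor$ and $\mathbf Q_j=[\mathbf H]_{-q_j}$. TX $j$ computes $[\hat{\mathbf H}^{(j)}]_{-q_j}$ and treats it as $\mathbf Q_j$.

Its estimation error is smaller than the quantization step by a factor of order $\bar P^{-\epsilon}$, and $\mathbf H$ has a bounded density. The computed matrix is therefore correct with probability tending to one. The quantizers are nested, so TX $j$ then also knows $\mathbf Q_{j+1},\dots,\mathbf Q_m$.

For a constant $R$, let $\mathcal G$ be the event that:

- all the computed matrices are correct;
- $\|\mathbf H\|\le R$, and $|\mathbf H_{i,1}|\ge1/R$ for all $i$;
- every leading principal submatrix of $\mathbf H$ has an inverse of norm at most $R$.

Choose $R$ so that $\Pr(\mathcal G)\ge1-\epsilon$ for large $P$. The constants below may depend on $R$.

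### 2) Precoding

Let $\mathbf s\in\mathbb C^m$ contain the private symbols. For $j=m,\dots,1$, define $\mathbf x^{(j)}\in\mathbb C^m$ as follows. Its entries of index greater than $j$ are those of $\mathbf x^{(j+1)}$, and its first $j$ entries solve
$$(\mathbf Q_j\mathbf x^{(j)})_i=s_i,\qquad i\le j.$$

The linear map $\mathbf s\mapsto\mathbf x^{(j)}$ depends only on $\mathbf Q_j,\dots,\mathbf Q_m$. On $\mathcal G$ and for large $P$, it exists and has norm at most a constant $c_R$. TX $j$ computes it from its own quantized estimate and sends entry $j$. If the computed map does not exist or has norm above $c_R$, it sends no private signal. On $\mathcal G$, the transmitted private vector is $\mathbf x^{(1)}$.

For $j\ge2$, the difference $\mathbf d=\mathbf x^{(j-1)}-\mathbf x^{(j)}$ is supported on the first $j-1$ entries, and
$$(\mathbf Q_{j-1}\mathbf d)_i=\big((\mathbf Q_j-\mathbf Q_{j-1})\mathbf x^{(j)}\big)_i,\qquad i\le j-1.$$
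On $\mathcal G$, this gives $\|\mathbf d\|\le c\,2^{-q_j}\|\mathbf s\|$. Summing over $2\le j\le i$ gives $\|\mathbf x^{(1)}-\mathbf x^{(i)}\|\le c\,2^{-q_i}\|\mathbf s\|$. Since $(\mathbf Q_i\mathbf x^{(i)})_i=s_i$, we conclude that
$$|\mathbf h_i\cdot\mathbf x^{(1)}-s_i|\le c\,2^{-q_i}\|\mathbf s\|.\tag{18}$$

### 3) Decoding and DoF analysis

Take independent Gaussian symbols $s_i$ of variance $c_0P^{\alpha^{(1)}}$. TX 1 adds a common Gaussian symbol $s_0$ of variance $P/2$. The power constraint holds if $c_0$ is small enough. The resulting channel is memoryless, and the indicator of $\mathcal G$ is independent of the symbols and has entropy at most one bit.

On $\mathcal G$, the ratio $y_i/\mathbf H_{i,1}$ estimates $s_0$ with mean-square error $O(P^{\alpha^{(1)}})$. By (18), the difference $y_i-\mathbf H_{i,1}s_0$ estimates $s_i$ with mean-square error $O(4^{-q_i}P^{\alpha^{(1)}})$. Hence
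$$I(s_0;y_i,\mathbf h_i)\ge(1-\epsilon)(1-\alpha^{(1)})\log P-O(1),$$
$$I(s_i;y_i,\mathbf h_i\mid s_0)\ge(1-\epsilon)(\alpha^{(i)}-\epsilon)\log P-O(1).$$
Superposition coding with successive decoding [16] achieves these rates. Assign the common message to any one user and let $\epsilon\to0$. The sum DoF is $1-\alpha^{(1)}+A$. ∎

## References

[1] A. Bazco-Nogueras, P. de Kerret, D. Gesbert, and N. Gresset, "On the Degrees-of-Freedom of the K-user distributed broadcast channel," *IEEE Trans. Inf. Theory*, 2020; arXiv:1601.07399.

[2] N. Jindal, "MIMO broadcast channels with finite-rate feedback," *IEEE Trans. Inf. Theory*, vol. 52, no. 11, 2006.

[3] A. G. Davoodi and S. A. Jafar, "Aligned image sets under channel uncertainty: Settling conjectures on the collapse of degrees of freedom under finite precision CSIT," *IEEE Trans. Inf. Theory*, vol. 62, no. 10, 2016.

[4] P. de Kerret and D. Gesbert, "Degrees of freedom of the network MIMO channel with distributed CSI," *IEEE Trans. Inf. Theory*, vol. 58, no. 11, 2012.

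[5] A. Bazco, P. de Kerret, D. Gesbert, and N. Gresset, "Generalized Degrees-of-Freedom of the 2-user case MISO broadcast channel with distributed CSIT," arXiv:1702.04295.

[6] M. A. Maddah-Ali and D. Tse, "Completely stale transmitter channel state information is still very useful," *IEEE Trans. Inf. Theory*, vol. 58, no. 7, 2012.

[7] A. Bazco-Nogueras, A. Davoodi, P. de Kerret, D. Gesbert, N. Gresset, and S. Jafar, "DoF region of the decentralized MIMO broadcast channel: How many informed antennas do we need?" in *Proc. IEEE ISIT*, 2020; arXiv:2001.04358.

[8] A. Bazco-Nogueras, P. de Kerret, D. Gesbert, and N. Gresset, "Asymptotically achieving centralized rate on the decentralized network MISO channel," arXiv:2004.11918.

[9] P. de Kerret, R. Fritzsche, D. Gesbert, and U. Salim, "Robust precoding for network MIMO with hierarchical CSIT," arXiv:1406.7708.

[10] I. Atzeni and D. Gesbert, "Cooperative MIMO precoding with distributed CSI: A hierarchical approach," arXiv:1802.09820.

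[11] K. J. Falconer, "Hausdorff dimension and the exceptional set of projections," *Mathematika*, vol. 29, 1982.

[12] L. A. Vinh, "The Szemerédi–Trotter type theorem and the sum-product estimate in finite fields," *European J. Combin.*, vol. 32, 2011.

[13] L. Guth, N. Solomon, and H. Wang, "Incidence estimates for well spaced tubes," *Geom. Funct. Anal.*, vol. 29, 2019; arXiv:1904.05468.

[14] M. Hochman and P. Shmerkin, "Local entropy averages and projections of fractal measures," *Ann. of Math.*, vol. 175, 2012.

[15] M. Göös, T. Pitassi, and T. Watson, "Query-to-communication lifting for BPP," in *Proc. IEEE FOCS*, 2017.

[16] T. M. Cover and J. A. Thomas, *Elements of Information Theory*, 2nd ed. Wiley, 2006.
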